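\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}

\title{Exact Realization of Connected Subgraph Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix any family of connected graphs with at most $k$ vertices, counted either as induced or as ordinary subgraphs. We prove that an integer vector whose densities lie at depth $\delta$ inside the asymptotically feasible region is the exact count vector of an $n$-vertex graph as soon as $n\ge A_k\delta^{-k}$. The exponent has the correct order: for a family of seven connected graphs it cannot be taken below $(k-3)/12$. For the edge and the induced three-vertex graphs, where exact realization was recently proved by Schein, we obtain the optimal threshold $n\ge C/\delta$. As a consequence of the first result we count, asymptotically, the distinct $k$-vertex subgraph profiles of $n$-vertex graphs. We also show that exact realization can fail once disconnected graphs are allowed.
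\end{abstract}

\section{Introduction}

When is a list of integers the list of subgraph counts of some graph on $n$ vertices? After normalization, it must lie close to the region of asymptotically feasible densities. For connected graphs this region has nonempty interior~\cite{ELS}, and in a few cases its shape is known (see~\cite{Raz,HLNPS,GGHHKV}). Much less is known about which integer points are attained. Janson and Spencer~\cite{JS} realized the expected three-vertex counts of $G(n,p)$. The local limit theorem of Sah, Sawhney and Zhu~\cite{SSZ} realizes all vectors of connected subgraph counts in the fluctuation window of $G(n,p)$, which shrinks to a point on the scale of densities. The count of a single clique is treated in~\cite{BHRSS,KP}.

The closest earlier work is that of Schein~\cite{Sch}. For the edge and the induced three-vertex graphs, he proved that every arithmetically admissible vector at distance $\delta$ from the boundary is realized once $n$ exceeds a threshold, which is polynomial in $\delta^{-1}$ with an unspecified exponent. In this work we prove exact realization for all finite families of connected graphs, find the order of growth of the exponent, and determine the optimal threshold in Schein's theorem.

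Let $v(H)$ be the number of vertices of $H$. We write $\#H(G)$ for the number of copies of $H$ in $G$, where either all counts are \emph{induced} or all are \emph{ordinary} (not necessarily induced). Statements that do not specify a convention hold for both. For a finite family $\cH$, let $\Omega_\cH\subset\R^\cH$ be the set of limits of the density vectors
\[
\left(\#H(G)\Big/\binom{v(G)}{v(H)}\right)_{H\in\cH},\qquad v(G)\to\infty .
\]
A vector $u$ is \emph{$\delta$-interior} if the Euclidean ball $B(u,\delta)$ lies in $\Omega_\cH$. We call $N\in\Z^\cH$ \emph{$\delta$-interior at order $n$} if $(N_H/\binom n{v(H)})_{H}$ is $\delta$-interior, and \emph{realized at order $n$} if some $n$-vertex graph $G$ has $\#H(G)=N_H$ for all $H\in\cH$. Let $\cC_k$ be the set of connected graphs with $2$ to $k$ vertices, up to isomorphism.

\begin{theorem}[Exact realization]\label{thm:main}
For every $k\ge2$ there is $A_k$ with the following property. If $\cH\subseteq\cC_k$ is nonempty, $\delta>0$ and $n\ge A_k\delta^{-k}$, then every integer vector that is $\delta$-interior at order $n$ is realized at order $n$.
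\end{theorem}

Thus integrality is the only arithmetic condition. For $n\ge k$, the counts of $\cC_k$ determine, and are determined by, the induced counts of all $k$-vertex graphs. So the case $\cH=\cC_k$ concerns the whole $k$-vertex profile, and $k=3$ gives Schein's theorem for three prescribed counts. We can also count the profiles.

\begin{corollary}\label{cor:count}
For nonempty $\cH\subseteq\cC_k$, the number of vectors realized at order $n$ is
\[
(\vol\Omega_\cH+o(1))\prod_{H\in\cH}\binom n{v(H)},\qquad\text{where }\vol\Omega_\cH>0 .
\]
\end{corollary}

For example, $n$-vertex graphs have $(c+o(1))n^{32}$ distinct four-vertex profiles, for some $c>0$.

Every feasible vector is within $O(1/n)$ of the densities of an $n$-vertex graph (Lemma~\ref{lem:round}), which suggests that a threshold of order $1/\delta$ should always suffice. This is false, and the exponent in Theorem~\ref{thm:main} is optimal up to a constant factor.

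\begin{theorem}[The exponent must grow]\label{thm:lower}
For every even $k\ge16$ there are a family $\cH\subseteq\cC_k$ of seven graphs and $c>0$ such that, for ordinary counts and all large $n$, some integer vector is $cn^{-12/(k-3)}$-interior at order $n$ but is not realized at order $n$.
\end{theorem}

On three vertices the linear threshold does hold, for every selection of counts considered in~\cite{Sch}. Let $F_i$ be the three-vertex graph with $i$ edges.

\begin{theorem}[Optimal threshold on three vertices]\label{thm:three}
There is an absolute constant $C$ with the following property, for induced counts. Let $\cH\subset\{K_2,F_0,F_1,F_2,F_3\}$ with $1\le|\cH|\le3$, let $n\ge C/\delta$, and let $N\in\Z^\cH$ be $\delta$-interior at order $n$. Then $N$ is realized at order $n$ if and only if it extends to integer values $E,N_0,\dots,N_3$ of the five counts with
\begin{equation}\label{eq:ids}
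N_0+N_1+N_2+N_3=\binom n3,\qquad N_1+2N_2+3N_3=(n-2)E .
\end{equation}
For $\cH=\{K_2,K_3\}$, the threshold $C/\delta$ cannot be replaced by $o(1/\delta)$.
\end{theorem}

For instance, every integer pair of edge and triangle counts at depth $C/n$ between the Razborov and Kruskal--Katona curves is attained.

One might hope to drop connectivity from Theorem~\ref{thm:main} by asking for an arithmetic completion, as in Theorem~\ref{thm:three}. Proposition~\ref{prop:disc} shows that this fails on five vertices. We do not determine the exact exponent in Theorem~\ref{thm:main}, nor whether the particular family $\cC_k$ has a linear threshold when $k\ge4$.

To prove Theorem~\ref{thm:main}, we approximate the target on most of the vertices and remove the error with small extra components. The use of disjoint unions of blow-ups goes back to Erd\H os, Lov\'asz and Spencer~\cite{ELS}; we arrange them into an exact digit expansion. For Theorem~\ref{thm:three} we can afford to alter only $O(n)$ pairs. We plant a correcting structure of that size, and use a topological argument to show that the target can still be reached. Theorem~\ref{thm:lower} comes from two families of graphons whose density regions barely overlap, and which are pulled apart at finite order.

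After the preliminaries in Section~\ref{sec:prelim}, Sections~\ref{sec:round} and~\ref{sec:union} give the approximation and the correction for connected graphs. Sections~\ref{sec:local} and~\ref{sec:stable} treat three-vertex counts, and Section~\ref{sec:obs} constructs the obstructions. The theorems are assembled in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and graphons}

We follow~\cite{Lov}. A graphon is a symmetric measurable $[0,1]$-valued kernel $W$ on a probability space, usually $[0,1]$. We also regard it as an integral operator. Its degree function is $d=W1$, and
\[
t(H,W)=\int\prod_{ij\in E(H)}W(x_i,x_j)\,d\mathbf x .
\]
This is Lipschitz in the $L^1$ norm. Let $\cW_n$ be the convex set of graphons that are constant on each cell of the $n\times n$ grid. We identify a graph on $[n]$ with its element of $\cW_n$. We write $P_j$ for the path with $j$ edges and $C_\ell$ for the cycle of length $\ell$. Recall that $t(C_\ell,W)$ is the sum of the $\ell$th powers of the eigenvalues of $W$.

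Every sequence of graphs of growing order has a subsequence whose densities all converge to those of a graphon, and every graphon is such a limit~\cite{LS}. Hence the compact set $\Omega_\cH$ consists of the density vectors $\rho_\cH(W)$ of graphons. For ordinary counts, the $H$-coordinate of $\rho_\cH(W)$ is $v(H)!\,t(H,W)/|\Aut H|$. The density vector of an $n$-vertex graph differs from that of its graphon by $O(1/n)$.

Counts of connected graphs add under disjoint union. So for $\cH\subseteq\cC_k$,
\begin{equation}\label{eq:union}
u,b\in\Omega_\cH,\quad 0\le r\le1\quad\Longrightarrow\quad\bigl((1-r)^{v(H)}u_H+r^{v(H)}b_H\bigr)_H\in\Omega_\cH .
\end{equation}
For such $\cH$, the region $\Omega_\cH$ has nonempty interior~\cite{ELS}. Moreover, the order and the counts of $\cC_k$ are algebraically independent, and the count of any graph on at most $k$ vertices is a polynomial in them (see~\cite[Section~2]{SSZ}).

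We also use the Poincar\'e--Miranda theorem~\cite{Kul}: a continuous map from a box in $\R^j$ to $\R^j$ has a zero if, for each $i$, its $i$th coordinate is nonpositive on the lower $i$th face and nonnegative on the upper one.

\subsection{Three-vertex counts}

Let $Y(G)=(E,S,T)$ consist of the number of edges, the number $S=\sum_x\binom{\deg x}2$ of ordinary copies of $P_2$, and the number of triangles. The induced counts are
\begin{equation}\label{eq:EST}
\begin{aligned}
N_3&=T,&N_1&=(n-2)E-2S+3T,\\
N_2&=S-3T,\qquad&N_0&=\tbinom n3-(n-2)E+S-T .
\end{aligned}
\end{equation}
These formulas give a bijection between $\Z^3$ and the integer solutions of~\eqref{eq:ids}.

For a graphon $W$, put
\[
\theta(W)=(p,s,t)=\bigl(t(K_2,W),t(P_2,W),t(K_3,W)\bigr),\qquad V(W)=s-p^2=\int(d-p)^2 .
\]
The induced densities $\rho_i$ of the graphs $F_i$ are $\rho_3=t$, $\rho_2=3(s-t)$, $\rho_1=3(p-2s+t)$ and $\rho_0=1-3p+3s-t$. Any three of $p,\rho_0,\dots,\rho_3$ are related to $\theta$ by an invertible affine map.

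\section{Rounding a graphon}\label{sec:round}

A random sample approximates a graphon with error of order $n^{-1/2}$. Iterated rounding in the manner of Beck and Fiala~\cite{BF} does better.

\begin{lemma}[Approximation]\label{lem:round}
For every $k$ there is $B_k\ge1$ such that the following holds. If the members of $\cH$ have at most $k$ vertices, $u\in\Omega_\cH$ and $n\ge k$, then some $n$-vertex graph $G$ satisfies
\[
\left|\#H(G)-\binom n{v(H)}u_H\right|\le B_kn^{v(H)-1}\qquad(H\in\cH).
\]
\end{lemma}

\begin{proof}
Take a graph $\Gamma$ on $M\ge n$ vertices whose densities are within $1/n$ of $u$. On the polytope $\{x\in[0,1]^M:\sum x_i=n\}$ consider the multilinear polynomials
\[
f_H(x)=\sum_{|I|=v(H)}\#H(\Gamma[I])\prod_{i\in I}x_i .
\]
Their partial derivatives of order $j$ are $O_k(n^{v(H)-j})$ there. We start from the constant vector $x=n/M$, at which $f_H=\binom n{v(H)}u_H+O_k(n^{v(H)-1})$.

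Suppose that $x$ has at least $|\cH|+2$ fractional coordinates. Choose $y\ne0$ supported within $|\cH|+2$ of them and orthogonal to the all-ones vector and to every $\nabla f_H(x)$. Choose its sign so that $\langle x,y\rangle\ge0$, and its length so that $x+y$ lies in the polytope and has a new integral coordinate. Since all $|y_i|\le1$, Taylor's formula gives
\[
f_H(x+y)-f_H(x)=O_k\bigl(n^{v(H)-2}\norm y^2\bigr),\qquad\text{while}\qquad\norm{x+y}^2\ge\norm x^2+\norm y^2 .
\]
Replace $x$ by $x+y$ and repeat. As $\norm x^2\le n$ throughout, the values $\norm y^2$ sum to at most $n$, so the total change in $f_H$ is $O_k(n^{v(H)-1})$.

At the end at most $|\cH|+1$ coordinates are fractional. Rounding them while preserving their sum costs another $O_k(n^{v(H)-1})$. Now $x$ is the indicator of an $n$-set, and this set induces the required graph.
\end{proof}

\section{Corrections by disjoint unions}\label{sec:union}

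The next lemma shows that graphs on $O(m)$ vertices realize every point of a box of the largest possible dimensions.

\begin{lemma}[A full box]\label{lem:box}
For all integers $k\ge2$ and $m\ge1$ there are $M=O_k(m)$ and $b\in\Z^{\cC_k}$ such that $b+z$ is realized at order $M$ whenever $z\in\Z^{\cC_k}$ and $|z_H|\le m^{v(H)}$ for all $H$.
\end{lemma}

\begin{proof}
A \emph{switch} is a pair $(G,G')$ of graphs of equal order, and its \emph{increment} is the vector $(\#H(G')-\#H(G))_{H\in\cC_k}$. When $\cC_k$ is ordered by number of edges, the matrix $(\#H(F))_{H,F\in\cC_k}$ is triangular with unit diagonal. So every integer vector is an integer combination of count vectors of graphs. Collect the positive terms into one disjoint union and the negative terms into another, and pad with isolated vertices. This shows that every integer vector is the increment of a switch.

Classifying homomorphisms by their images gives
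\[
\hom(H,G)=\sum_{F\in\cC_k}L_{HF}\,\#F(G)\qquad(H\in\cC_k),
\]
where $L$ is an integer matrix and $L_{HF}=0$ if $v(F)>v(H)$. For ordinary counts, $L$ is triangular with diagonal entries $|\Aut H|$. Passing to induced counts multiplies it by a unitriangular matrix that only relates graphs of equal order. In both cases $D=|\det L|$ is nonzero.

Let $g_H$ be the $H$-column of the integer matrix $DL^{-1}$, and fix a switch with increment $g_H$. This switch changes $\hom(H,\cdot)$ by $D$ and preserves $\hom(F,\cdot)$ for all other $F\in\cC_k$. Replacing every vertex by $2^j$ twins multiplies each $\hom(F,\cdot)$ by $2^{jv(F)}$. It therefore produces a switch of order $O_k(2^j)$ with increment exactly $2^{jv(H)}g_H$.

Given $z$ in the box, put $y=Lz/D$, so that $z=\sum_Hy_Hg_H$. The vanishing entries of $L$ give $y_H=O_k(m^{v(H)})$. Fix $J$ with $2^J=O_k(m)$ so that always $|y_H|+1\le2^{Jv(H)}$. Expanding $\lfloor y_H\rfloor$ in base $2^{v(H)}$, we obtain
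\[
z=z'+\sum_{H}\sum_{j=0}^Ja_{H,j}\,2^{jv(H)}g_H,
\]
where the $a_{H,j}$ and the entries of $z'$ are integers bounded in absolute value by an integer $R=O_k(1)$.

Take the switches with increments $2^{jv(H)}g_H$ for $0\le j\le J$, together with a fixed switch for each standard basis vector. Form the disjoint union of $R$ copies of both members of every one of these switches. Let $M=O_k(2^J)$ be its order and $b$ its count vector. By exchanging copies of one member for the other, we can add any multiple between $-R$ and $R$ of each increment. In particular we can add $z$.
\end{proof}

\section{Three-vertex corrections}\label{sec:local}

In this section and the next, counts are induced and $\cH$ is as in Theorem~\ref{thm:three}. Put
\[
\cB=[-1,1]\times[-n,n]\times[-n,n].
\]
We show that passing from a weighted graph to a graph, and from a real target to an integer one, changes $Y$ by a vector in a bounded multiple of $\cB$. We then show how to remove such errors.

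For $w:\binom{[n]}2\to[0,1]$, let $Y(w)$ be the expectation of $Y$ for the random graph with independent edge probabilities $w$. This is a multilinear function of $w$.

\begin{lemma}[Rounding the edges]\label{lem:edges}
There is an absolute constant $R_1$ such that, for every $w$, some graph $G$ agrees with all integral entries of $w$ and has $Y(G)-Y(w)\in R_1\cB$.
\end{lemma}

\begin{proof}
Given four pairs of fractional weight, move their weights along a line in the kernel of the derivative of $Y$ until one of them becomes integral. This preserves $E$. It changes $S$ and $T$ by $O(1)$, because their second and third partial derivatives lie in $[0,1]$. If the four pairs are disjoint, then $Y$ is affine in their weights and does not change at all.

Use disjoint pairs for as long as possible. Afterwards six vertices cover all fractional pairs, so at most $6n$ further steps leave at most three of them. Rounding these arbitrarily changes $Y$ by $(O(1),O(n),O(n))$.
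\end{proof}

The following is a form of the arithmetic completion lemma of~\cite{Sch}.

\begin{lemma}[A nearby completion]\label{lem:completion}
There is an absolute constant $R_2$ such that the following holds for $n\ge3$. If $y\in\R^3$ and $y_0\in\Z^3$ give the same $\cH$-counts through~\eqref{eq:EST}, then so does some integer point of $y+R_2\cB$.
\end{lemma}

\begin{proof}
In the variables $((n-2)E,S,T)$, the directions that preserve the $\cH$-counts form a rational subspace independent of $n$. Fix an integer basis of it. In the variables $(E,S,T)$, each basis vector $(a,b,c)$ is proportional to the integer vector $(a,(n-2)b,(n-2)c)$. Write $y-y_0$ as a combination of these vectors and round the coefficients.
\end{proof}

The exact correction uses boundedly many extra vertices and a Waring-type theorem, as does the realization of clique counts in~\cite{BHRSS}.

\begin{lemma}[Local switches]\label{lem:switch}
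Let $R\ge1$ be an integer and let $n$ be large in terms of $R$. One can prescribe the states of $O_R(n)$ pairs in $[n]$ so that, for every graph $G$ with these states and every $z\in\Z^3\cap R\cB$, some graph $G'$ on $[n]$ has $Y(G')=Y(G)+z$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\sqrt n\rceil$, and prescribe an induced complete bipartite graph with parts $Z_0,Z_1$ of size $2\ell$. On other vertices we place disjoint gadgets of three kinds. Gadget vertices have no neighbours except those listed, and $0\le j\le\ell$ is a parameter of the gadget.
\begin{itemize}
\item Two vertices, which may be adjacent. Joining them adds $(1,0,0)$ to $Y$.
\item Two vertices whose neighbourhoods partition $Z_0$ into sets of sizes $\ell+j$ and $\ell-j$. Compared with $j=0$, this adds $(0,j^2,0)$.
\item A vertex with $\ell+j$ neighbours in $Z_0$ and $\ell-j$ in $Z_1$, a vertex joined to the rest of $Z_0$, and a vertex joined to the rest of $Z_1$. Compared with $j=0$, this adds $(0,j^2,-j^2)$.
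\end{itemize}
Indeed, degrees outside the gadgets do not depend on $j$, we have $\binom{\ell+j}2+\binom{\ell-j}2=2\binom\ell2+j^2$, and a gadget of the third kind meets $\ell^2-j^2$ triangles. The effects of different gadgets add.

Use $2R$ gadgets of the first kind and $16R$ of each other kind. By Lagrange's four-square theorem, their total effect can be $(i_1,i_2+i_3,-i_3)$ for any integers $0\le i_1\le2R$ and $0\le i_2,i_3\le4Rn$. Prescribe a state with $(i_1,i_2,i_3)=(R,2Rn,2Rn)$. To obtain $G'$, change this triple by $(z_1,z_2+z_3,-z_3)$.
\end{proof}

\section{Stability of interior targets}\label{sec:stable}

Planting the switches perturbs the densities by $O(1/n)$, in a way that depends on the rest of the graph. We prove that no continuous perturbation of this size can remove a deep enough target from the image.

\subsection{Paths with fixed degree variance}

The shifting argument below follows Ahlswede and Katona~\cite{AK}. The additional point is that each step alters few pairs.

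\begin{lemma}[Level paths]\label{lem:path}
Let $m$ be large, and let $G_0,G_1$ be $m$-vertex graphs with equally many edges and $V(G_0)\le V(G_1)\le2\cdot10^{-5}$. After their vertices are relabelled, they are joined by a path in $\cW_m$ on which $p$ is constant and $V(G_0)-O(1/m)\le V\le V(G_1)+1/m$.
\end{lemma}

\begin{proof}
It suffices to obtain the lower bound on $V$. The upper bound is then enforced, continuously, by replacing each $U$ with $V(U)>V_+=V(G_1)+1/m$ by $p+\sqrt{V_+/V(U)}\,(U-p)$. By complementation we may assume $p\le1/2$.

A \emph{move} alters $O(m)$ pairs and preserves the number of edges. Along the segment joining its two ends, $V$ varies by $O(1/m)$. Note also that, for a fixed number of edges, $V$ is an increasing function of $S$.

If $\deg x\ge\deg x'$ and a third vertex $y$ is adjacent to $x'$ but not to $x$, then replacing $x'y$ by $xy$ increases $S$. Apply such moves to $G_0$ and $G_1$ until none is left, and label the vertices in order of decreasing final degree. The resulting graphs are \emph{shifted}: their edge sets are down-sets of $\{(i,j):1\le i<j\le m\}$ in the coordinatewise order.

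\smallskip\noindent\emph{The case $p\ge1/100$.}
In a shifted graph $U$, every neighbourhood is an initial segment of the other vertices. So the $L^1$ distance from $U(x,y)$ to $\mathbf 1_{y<p}$ is at most $\norm{d-p}_1+O(1/m)$, and by symmetry the same holds for $\mathbf 1_{x<p}$. These two indicators are at distance $2p(1-p)$. Hence $\sqrt{V(U)}\ge p(1-p)-O(1/m)$, which gives $V(U)>2\cdot10^{-5}$. Any two down-sets $D,D'$ of equal size are joined by moves through down-sets: exchange a maximal element of $D\setminus D'$ for a minimal element of $D'\setminus D$. This completes the path.

\smallskip\noindent\emph{The case $p<1/100$.}
Let $\Lambda$ be the graph formed by the lexicographically first $E$ pairs. We claim that a shifted graph either is one move away from $\Lambda$, or has a move to a shifted graph with larger $S$. This joins both graphs to $\Lambda$ with a total loss of $O(1/m)$ in $V$.

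Building a down-set one element at a time shows that $S=\sum(i+j-3)$, summed over its edges. Call $i+j$ the weight of $(i,j)$, and call the pairs with first entry $i$ row $i$. Let $a$ be the first row that is not full and $b$ the last nonempty row. Unless the graph is $\Lambda$, we have $a<b$. For $i\le b$, the edges in row $i$ are the pairs with $i<j\le r_i$, where $r_i$ is nonincreasing. The vertices $1,\dots,b+1$ form a clique, so $b\le m/10$.

If fewer than $m$ pairs are missing before row $b$, or fewer than $m$ edges lie after row $a$, then the graph is within $O(m)$ pairs of $\Lambda$. Otherwise one of the following moves is available. Each replaces the lexicographically last few edges by the first few missing pairs, so it keeps the graph shifted.
\begin{itemize}
\item If $r_b\ge3b$, move all of row $b$. Its mean weight is $(3b+1+r_b)/2\le r_b+1/2$, while missing pairs in earlier rows have weight at least $r_b+2$.
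\item If $r_b<3b$ and $r_a\ge4b$, replace $(b,r_b)$ by the heavier pair $(a,r_a+1)$.
\item If $r_a<4b$, fill row $a$. The new pairs have mean weight above $m/2$, while edges in later rows have weight below $5b\le m/2$.
\end{itemize}
In each case $S$ increases, which proves the claim.
\end{proof}

\subsection{Reaching the target}

\begin{lemma}[Stability]\label{lem:stable}
For every $A$ there is $C$ such that the following holds. If $u$ is $(C/n)$-interior, and $\Phi:\cW_n\to\R^\cH$ is continuous with $\norm{\Phi-\rho_\cH}\le A/n$ everywhere, then $\Phi$ takes the value $u$.
\end{lemma}

\begin{proof}
Choose an integer $h$ large in terms of $A$, then $K$ large in terms of $h$, and then $C\ge hK$ large. Implied constants may depend on $A$, but not on $h,K,C$. Since $\Omega_\cH$ lies in the unit cube, $n\ge C$. Put $\tau=h/n$ and $m=n-2h$, and note that $\tau^2$ and $\tau K/n$ are $O(1/n)$. We are free to apply a fixed invertible affine change of coordinates, and to take complements. By Lemma~\ref{lem:round}, every point within $O(K/n)$ of $u$ is approximated to within $O(1/n)$ by a graph on $m$ vertices, and by one on $n$ vertices.

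Let $U\in\cW_m$, and let $f_1,f_2$ be $[0,1]$-valued functions that are constant on its steps. Define $U[f_1,f_2]\in\cW_n$ by adding $h$ steps joined to the old ones according to $f_1$, and $h$ steps joined according to $f_2$, with no edges among the new steps. Counting the configurations with at most one new vertex gives
\begin{equation}\label{eq:add}
\begin{split}
\theta(U[f_1,f_2])={}&\theta(U)-\tau(4p,6s,6t)\\
&+\tau\sum_{i=1}^2\Bigl(2\textstyle\int f_i,\ (\int f_i)^2+2\int f_id,\ 3\langle f_i,Uf_i\rangle\Bigr)+O(\tau^2),
\end{split}
\end{equation}
where $p,s,t,d$ refer to $U$.

\smallskip\noindent\emph{One prescribed density.}
Apply the intermediate value theorem on the segment between two $n$-vertex graphs of densities $u\pm K/n+O(1/n)$.

\smallskip\noindent\emph{Three prescribed densities.}
We use the coordinates $\theta$. Put $g=d-p$ and take $f_1=a_1+zg$ and $f_2=a_2-zg$. Here $|z|\le1/8$ and $a=(a_1,a_2)$ is within $1/16$ of $a^*=(3/4,1/4)$, so $0\le f_i\le1$. With $\sigma_j=a_1^j+a_2^j$, formula~\eqref{eq:add} becomes
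\[
\theta(U[f_1,f_2])=\theta(U)+\tau\beta(a,\theta(U))+\tau(0,0,\zeta)+O(1/n),
\]
where
\begin{align*}
\beta(a,\theta)&=(2\sigma_1-4p,\ \sigma_2+2p\sigma_1-6s,\ 3p\sigma_2-6t),\\
\zeta&=6z(a_1-a_2)V(U)+6z^2\langle g,Ug\rangle .
\end{align*}
The map $a\mapsto(\sigma_1,\sigma_2)$ is invertible near $a^*$. So for a small constant $c>0$, fixed before $h$, we can choose $a=a^*+O(c)$ as a continuous function of $\xi\in[-c,c]^2$ with $\beta(a,u)-\beta(a^*,u)=(\xi_1,\xi_2,O(c))$. Set $u'=u-\tau\beta(a^*,u)$. Whenever $\theta(U)=u+O(K/n)$, we have
\begin{equation}\label{eq:response}
\Phi(U[f_1,f_2])-u=\theta(U)-u'+\tau\bigl(\xi_1,\xi_2,\zeta+O(c)\bigr)+O(1/n).
\end{equation}
The first two coordinates of~\eqref{eq:response} need no assumption on the triangle density of $U$.

Suppose first that $u'_2-(u'_1)^2\ge10^{-5}$. Fix $U\in\cW_m$ with $\theta(U)=u'+O(1/n)$. Since $|\langle g,Ug\rangle|\le V(U)$ and $a_1-a_2\ge3/8$, at $z=\pm1/8$ we have $\pm\zeta\ge3V(U)/16$. As $c$ is small and $h$ is large, the Poincar\'e--Miranda theorem applies in the variables $(\xi_1,\xi_2,z)$.

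Otherwise, take $m$-vertex graphs $G_0,G_1$ with $\theta(G_i)=u'+(0,0,(2i-1)K/n)+O(1/n)$. After altering $O(n)$ pairs we may assume that they have equally many edges. Lemma~\ref{lem:path} joins them by a path $(U_r)_{0\le r\le1}$ on which $(p,s)=(u_1',u_2')+O(1/n)$. Take $z=0$ and apply the Poincar\'e--Miranda theorem in $(\xi_1,\xi_2,r)$. The third coordinate of~\eqref{eq:response} has the required signs at $r=0,1$ because $K$ is large compared with $h$.

\smallskip\noindent\emph{Two prescribed densities, other than $(\rho_1,\rho_2)$.}
We adapt the level-set argument used in~\cite{Sch} for $(\rho_1,\rho_3)$. Up to complementation, the pair appears in the table below. We take as coordinates $q=\sum_i\gamma_i\rho_i$ and the second member of the pair. For a constant $a\in[0,1]$, let $\ell_a(U)$ be the mean of $\gamma_i$, where $i$ is the number of edges in a triple formed by two random vertices of $U$ and a vertex joined to each with probability $a$. Then
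\[
q(U[a,a])=q(U)+6\tau\bigl(\ell_a(U)-q(U)\bigr)+O(\tau^2).
\]
The table also defines two constants $\alpha$ and $\kappa$.
\[
\begin{array}{c|c|c|c|c|c}
\text{pair}&(\gamma_0,\gamma_1,\gamma_2,\gamma_3)&\alpha&\ell_\alpha&\ell_1&\kappa\\\hline
(p,\rho_i)&(0,1,2,3)&0&p&p+2&3/2\\
(\rho_2,\rho_3)&(0,0,1,3)&0&0&1+2p&1/2\\
(\rho_1,\rho_3)&(0,-1,0,3)&1/4&-3/8&3p&-1/8\\
(\rho_0,\rho_3)&(-1,0,0,1)&0&p-1&p&1/8
\end{array}
\]
In the last row we may assume, by complementation, that the target value $u_1$ of $q$ is nonnegative. There $q\le3p-1$, so $p\ge1/4$ whenever $q=u_1+O(\tau)$. In all rows, therefore,
\begin{equation}\label{eq:push}
\ell_\alpha(U)\le\kappa-1/8\quad\text{and}\quad\ell_1(U)\ge\kappa+1/8\qquad\text{if }q(U)=u_1+O(\tau).
\end{equation}

Put $q'=u_1-6\tau(\kappa-u_1)$, and take $m$-vertex graphs $G_0,G_1$ with coordinates $(q',u_2\mp K/n)+O(1/n)$. Since $\max(\gamma_0,\gamma_1)\le\gamma_2\le\gamma_3$, making a vertex adjacent to all others does not decrease the value $\gamma_i$ of any triple. Do this to the vertices one at a time and interpolate linearly. We obtain a path in $\cW_m$ from $G_0$ through $K_m$ to $G_1$ on which $q\ge q'-O(1/n)$.

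For every $U$, the polynomial $x\mapsto q(\alpha+x(U-\alpha))$ is nondecreasing on $[0,1]$ and starts at the minimum of $q$. In the third row this follows from $q=6\int(d-1/4)^2-3/8$, and in the others from the monotonicity of $\gamma$. Let $q_+=\max_iq(G_i)+1/n$. Wherever $q(U)\ge q_+$ on our path, replace $U$ by the unique point of this segment at which $q=q_+$. The replacement is continuous and gives a path $U_r$ from $G_0$ to $G_1$ with $q=q'+O(1/n)$.

The first coordinate of $\Phi(U_r[a,a])-u$ is now $6\tau(\ell_a(U_r)-\kappa)+O(1/n)$. The second is $\mp K/n+O(\tau)$ at $r=0,1$. By~\eqref{eq:push}, the Poincar\'e--Miranda theorem applies in $(a,r)\in[\alpha,1]\times[0,1]$.

\smallskip\noindent\emph{The pair $(\rho_1,\rho_2)$.}
As $\rho_1+\rho_2=3\int d(1-d)$, the region lies in the triangle $\rho_1,\rho_2\ge0$, $\rho_1+\rho_2\le3/4$. We use the following loop from~\cite{Sch}. First grow two cliques on $[0,r]$ and $[r,2r]$ from $r=0$ to $r=1/2$; here $\rho_2=0$. Then interpolate linearly to the complementary graphon; here $d=1/2$. Finally shrink one part of this complete bipartite graphon to nothing while the other part takes up the rest; here $\rho_1=0$. The densities wind once around the boundary of the triangle.

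Averaging over grid cells moves the loop continuously into $\cW_n$ and changes it by $O(1/n)$ in $L^1$. Its image under $\Phi$ therefore still winds once around $u$. Since $\cW_n$ is convex, $\Phi$ cannot omit $u$.
\end{proof}

\section{Obstructions}\label{sec:obs}

All counts in this section are ordinary unless stated otherwise.

\subsection{Two regions that barely overlap}

Fix an odd $a\ge13$; implied constants may depend on $a$. Let $Q$ be a triangle with two pendant edges at one vertex, and let
\[
\cH=\{C_4,C_8,C_{12},Q,P_a,P_{a+1},P_{a+2}\}\subseteq\cC_{a+3}.
\]
We use the coordinates $t(H,\cdot)$, which differ from the densities by constant factors. For $y\in\R^\cH$, write $y_j$ for its $P_j$-coordinate and put $\Delta(y)=y_ay_{a+2}-y_{a+1}^2$. We shall twice use the identity
\begin{equation}\label{eq:hankel}
w_j=c_1^2\lambda_1^j+c_2^2\lambda_2^j\quad\Longrightarrow\quad w_jw_{j+2}-w_{j+1}^2=c_1^2c_2^2(\lambda_1-\lambda_2)^2(\lambda_1\lambda_2)^j .
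\end{equation}
The cycles will force a graph to have essentially two eigenvalues, and the sign of the second will then decide the sign of $\Delta$. The graph $Q$ will separate the two possibilities at finite order.

Let $\eta=\sqrt{2/21}$. Let $g_+$ be the indicator of $[0,1/4]$. Let $g_-$ take the two values $1\pm\eta$ on disjoint subsets of $[0,1/3]$ of measures $1/(8(1\pm\eta))$, and vanish elsewhere. Then
\[
\int g_\pm=\int g_\pm^2=\frac14,\qquad\int g_+^4=\frac14,\qquad\int g_-^4=\frac9{28}.
\]
For a sign $\epsilon$ and $(r,m,z)$ near $(1,1,0)$, define a graphon on $[0,1]\times\{\pm1\}$ by
\[
W^\epsilon_{r,m,z}\bigl((x,\sigma),(x',\sigma')\bigr)=\frac r4\,g_\epsilon(x/m)\,g_\epsilon(x'/m)\Bigl(1+\frac\epsilon2\sigma\sigma'\Bigr),
\]
where $x$ is uniform and $\sigma$ is an independent sign of mean $z$. At least half of its vertices are isolated, and
\begin{equation}\label{eq:family}
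t(H,W^\epsilon_{r,m,z})=\Bigl(\frac r4\Bigr)^{|E(H)|}m^{v(H)}\,\omega_H(z)\prod_{i\in V(H)}\int g_\epsilon^{\deg i}.
\end{equation}
Here $\omega_H(z)=\mathbb E\prod_{ij\in E(H)}(1+\frac\epsilon2\sigma_i\sigma_j)$ is an even polynomial in $z$. Its value at $0$ is $1$ for paths, $1+(\epsilon/2)^\ell$ for $C_\ell$, and $1+\epsilon/8$ for $Q$. Since $\frac14\cdot\frac98=\frac9{28}\cdot\frac78$, the graphons $W^+_{1,1,0}$ and $W^-_{1,1,0}$ have the same vector $y^*\in\R^\cH$. With $\lambda=1/16$, it satisfies
\[
y^*_j=\lambda^j/4,\qquad y^*_{C_\ell}=\lambda^\ell+(\lambda/2)^\ell .
\]

\begin{lemma}[A feasible ball]\label{lem:ball}
There are $b\in\R^\cH$ and $c>0$ such that $y(\xi)=(y^*_H+\xi^{v(H)}b_H)_H$ is $c\xi^{12}$-interior for all small $\xi>0$.
\end{lemma}

\begin{proof}
The two-point kernel $1+\frac\epsilon2\sigma\sigma'$ has determinant $\frac\epsilon2(1-z^2)$ as an operator, and degree variance $z^2(1-z^2)/4$. Comparing~\eqref{eq:hankel} at $j=a$ and $j=0$, and using~\eqref{eq:family}, we find that the path densities $w_j$ of $W^\epsilon_{r,m,z}$ satisfy
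\[
w_aw_{a+2}/w_{a+1}^2=1+\epsilon\,2^{-a-2}z^2+O(z^4),
\]
and this ratio does not depend on $r,m$. So any triple within a small distance $\delta$ of $(y_a^*,y_{a+1}^*,y_{a+2}^*)$ is attained exactly. First choose $\epsilon$ and $z^2=O(\delta)$ to match the ratio. Then choose $r,m=1+O(\delta)$ to match $w_a$ and $w_{a+1}$. As each $\omega_H$ is even, the other four densities are $y_H^*+O(\delta)$.

Let $b$ be an interior point of the feasible region, and let $\norm{y-y(\xi)}\le c\xi^{12}$. Choose $W$ as above with $t(H,W)=y_H-\xi^{v(H)}b_H$ for the three paths. The vector $(\xi^{-v(H)}(y_H-t(H,W)))_H$ agrees with $b$ on the paths. On the other four graphs it is within $O(c)$ of $b$, because they have at most $12$ vertices. For small $c$ it is thus the vector of a graphon. Placing that graphon on a set of isolated vertices of $W$ of measure $\xi$ gives the vector $y$.
\end{proof}

For an $n$-vertex graph $G$, put $\pi_H(G)=|\Aut H|\,\#H(G)/n^{v(H)}$.

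\begin{lemma}[A gap at finite order]\label{lem:gap}
There is $\nu>0$ such that no sequence of graphs $G$ of orders $n\to\infty$ satisfies
\[
\norm{\pi(G)-y^*}\le\nu n^{-4/a}\qquad\text{and}\qquad n\Delta(\pi(G))\to-\tfrac14\lambda^{2a-3}y_Q^* .
\]
\end{lemma}

\begin{proof}
Suppose that such a sequence exists, and let $w=(t(H,G))_H=\pi(G)+O(1/n)$. Implied constants below do not depend on $\nu$, and $n$ is large in terms of $\nu$.

\smallskip\noindent\emph{The spectrum.}
Let $\lambda_1\ge|\lambda_2|\ge|\lambda_3|\ge\cdots$ be the eigenvalues of the graphon of $G$, and put $x_i=\lambda_i^4$. The three cycle densities are the first three power sums of the $x_i$. By Newton's identities, the elementary symmetric functions $e_1,e_2$ of the $x_i$ have positive limits, and $e_3=O(\nu n^{-4/a})$. Both $x_1\ge\sum x_i^2/e_1$ and $R=\sum_{i\ge2}x_i\ge e_2/e_1$ are bounded away from zero. Since $e_3\ge\frac12x_1R(R-x_2)$, we get
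\[
\sum_{i\ge3}\lambda_i^4=O(\nu n^{-4/a}).
\]
It follows that $\lambda_1\to\lambda$ and $|\lambda_2|\to\lambda/2$. Pass to a subsequence along which $\lambda_2\to\mu=\epsilon\lambda/2$ for a sign $\epsilon$, and $G$ converges to a graphon $W$.

We have $w_j=\sum_ic_i^2\lambda_i^j$, where the $c_i$ are the coefficients of the constant function $1$ in an orthonormal eigenbasis. For $j\ge a$, the terms with $i\ge3$ contribute $O(\nu^{a/4}/n)$. As $a$ is odd, \eqref{eq:hankel} gives
\begin{equation}\label{eq:sign}
\epsilon\,n\Delta(w)\ge-O(\nu^{a/4}).
\end{equation}

The limit satisfies $t(C_\ell,W)=\lambda^\ell+\mu^\ell$ for every $\ell\ge4$. Hence $W=\lambda\,\phi\otimes\phi+\mu\,\psi\otimes\psi$ with $\phi,\psi$ orthonormal. The equations $t(P_j,W)=\lambda^j/4$ for $j=a,a+1$ force $\int\psi=0$. So the degree function $d$ of $W$ satisfies $W^i1=\lambda^{i-1}d$ for $i\ge1$.

\smallskip\noindent\emph{Walks and paths.}
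Only $O(n^{j-1})$ walks of length $j$ in $G$ have two or more coincidences among their vertices. Subtracting the walks with a specified coincidence, we obtain
\[
\pi_j(G)=w_j-\frac{D_j+o(1)}n,\qquad D_j=\sum_{\substack{i+\ell+i'=j\\ i,i'\ge0,\ \ell\ge2}}\int(W^i1)\,\kappa_\ell\,(W^{i'}1).
\]
Here $\kappa_\ell$ is the limiting rooted density of closed walks of length $\ell$. Thus $\kappa_2=d$, and $\kappa_\ell=\lambda^\ell\phi^2+\mu^\ell\psi^2$ for $\ell\ge3$. In terms of generating functions,
\[
(1-\lambda X)^2\sum_jD_jX^j=\int(1-\lambda X+d\cdot X)^2\left(d\cdot X^2+\frac{\lambda^3X^3\phi^2}{1-\lambda X}+\frac{\mu^3X^3\psi^2}{1-\mu X}\right).
\]
The coefficient of $X^{a+2}$ is
\[
D_{a+2}-2\lambda D_{a+1}+\lambda^2D_a=\lambda^a\norm{d\phi}_2^2+\mu^a\norm{(\mu-\lambda+d)\psi}_2^2 .
\]
On the other hand, $y_Q^*=\int d^2\kappa_3=\lambda^3\norm{d\phi}_2^2+\mu^3\norm{d\psi}_2^2$. So this coefficient equals $\lambda^{a-3}y_Q^*-B$, where
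\[
B=\lambda^{a-3}\mu^3\norm{d\psi}_2^2-\mu^a\norm{(\mu-\lambda+d)\psi}_2^2 .
\]
Since $w_j\to\lambda^j/4$, expanding $\Delta$ gives
\[
n\Delta(\pi(G))=n\Delta(w)-\tfrac14\lambda^a\bigl(\lambda^{a-3}y_Q^*-B\bigr)+o(1).
\]
Our hypothesis therefore says that $n\Delta(w)\to-\lambda^aB/4$.

Finally, $\lambda/2=|\langle\psi,W\psi\rangle|\le\int d\,\psi^2\le\norm{d\psi}_2$. As $|\mu-\lambda|\le3\lambda/2$, this gives $\norm{(\mu-\lambda+d)\psi}_2\le4\norm{d\psi}_2$, and so
\[
\epsilon B\ge\lambda^a\norm{d\psi}_2^2\Bigl(\frac18-\frac{16}{2^a}\Bigr)\ge\frac{\lambda^{a+2}}{64}.
\]
Thus the limit of $\epsilon\,n\Delta(w)$ is at most $-\lambda^{2a+2}/256$. For small $\nu$ this contradicts~\eqref{eq:sign}.
\end{proof}

\subsection{Disconnected graphs}

\begin{proposition}\label{prop:disc}
Let $\cH=\{K_2\sqcup P_2,P_3,K_{1,3},K_3\}$. There is $\delta>0$ such that, for all large $n$, some $N\in\Z^\cH$ is $\delta$-interior but not realized at order $n$. Moreover, $N$ extends to nonnegative integer values of all ordinary and induced counts on at most five vertices that satisfy every polynomial identity between these counts and the order.
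\end{proposition}

\begin{proof}
Choosing a copy of $P_2$ and one further edge shows that
\begin{equation}\label{eq:product}
\#(K_2\sqcup P_2)+2\,\#P_3+3\,\#K_{1,3}+3\,\#K_3=(E-2)S .
\end{equation}
Let $u^*$ be the vector of $\cC_5$-densities of the constant graphon $1/2$. Since $t(K_2\sqcup P_2,\cdot)=ps$, the map $\Psi$ from $\cC_5$-densities to $\cH$-densities is open near $u^*$. By~\eqref{eq:union} there is an interior point $u$ of $\Omega_{\cC_5}$ as close to $u^*$ as we wish, and then $\Psi(u)$ is interior to $\Omega_\cH$. Increase $p$ and decrease $s$, keeping $ps$ fixed, to obtain a vector $u'$ close to $u^*$ with $s<p^2$ and $\Psi(u')=\Psi(u)$.

Assign integer counts with densities $u'+o(1)$ to $\cC_5$. By the prime number theorem we can make $E-2$ and $S$ prime. Define all other counts by their polynomial expressions; by algebraic independence, all identities then hold. The values are positive because their densities are close to those of the constant graphon. They are also integers. For $K_2\sqcup P_2$ this follows from~\eqref{eq:product}, the count of $K_2\sqcup K_2$ is $\binom E2-S$, and that of $K_2\sqcup K_3$ is $(E-3)T$ minus the count of the triangle with one pendant edge. Isolated vertices and inclusion--exclusion preserve integrality.

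The resulting $N$ has densities $\Psi(u)+o(1)$. A graph realizing it, with counts $E'$ and $S'$, would have $(E'-2)S'=(E-2)S$ by~\eqref{eq:product}. Here $E'<S$ and $S'<(E-2)S$ for large $n$, so primality forces $E'=E$ and $S'=S$. This is impossible, since every graphon has $s\ge p^2$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be $\delta$-interior at order $n$. Since $\Omega_\cH$ is bounded, $\delta=O_k(1)$, so $n$ is large if $A_k$ is. Apply Lemma~\ref{lem:box} with $m=\lceil B_kn^{1-1/k}\rceil$, and note that $m^{v(H)}\ge B_kn^{v(H)-1}$ for all $H\in\cC_k$. We have $M=O_k(n^{1-1/k})$ and $0\le b_H\le M^{v(H)}$. Hence
\[
(N_H-b_H)\Big/\binom{n-M}{v(H)}=N_H\Big/\binom n{v(H)}+O_k(n^{-1/k}).
\]
For large $A_k$ the error vector has length less than $\delta$, so the left sides form a point of $\Omega_\cH$. By Lemma~\ref{lem:round}, some graph $G$ on $n-M$ vertices has $\#H(G)=N_H-b_H-z_H$ with $|z_H|\le m^{v(H)}$ for $H\in\cH$. Lemma~\ref{lem:box} gives a graph $G'$ on $M$ vertices with $\#H(G')=b_H+z_H$. Then $G\sqcup G'$ realizes $N$.
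\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Taking $b$ interior in~\eqref{eq:union} and letting $r\to0$, we see that the interior of $\Omega_\cH$ contains affine images of $\Omega_\cH$ whose volumes tend to $\vol\Omega_\cH$. So the boundary has measure zero. Realized vectors have densities within $O(1/n)$ of $\Omega_\cH$, and by Theorem~\ref{thm:main} all vectors at depth $(A_k/n)^{1/k}$ are realized. Counting lattice points gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $a=k-3$ in Lemmas~\ref{lem:ball} and~\ref{lem:gap}. Let $\xi$ be a constant multiple of $n^{-1/a}$, small enough that $\norm{y(\xi)-y^*}\le\frac\nu2n^{-4/a}$. Obtain $y'$ from $y(\xi)$ by subtracting $\lambda^{a-3}y_Q^*/n$ from the $P_{a+2}$-coordinate, and let $N_H$ be the integer nearest to $n^{v(H)}y'_H/|\Aut H|$.

Since $a\ge13$, we have $1/n=o(\xi^{12})$. By Lemma~\ref{lem:ball}, $N$ is $c'n^{-12/a}$-interior at order $n$ for some $c'>0$. The path coordinates of $y(\xi)$ are $y_j^*+o(1/n)$, so $n\Delta(y')\to-\frac14\lambda^{2a-3}y_Q^*$, and rounding does not affect this limit. By Lemma~\ref{lem:gap}, $N$ is realized for only finitely many $n$.
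\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The counts of every graph satisfy~\eqref{eq:ids}. Conversely, suppose that $N$ extends to an integer solution. Fix an integer $R\ge R_1+R_2$ and the prescriptions of Lemma~\ref{lem:switch}. For $U\in\cW_n$, let $w(U)$ consist of the off-diagonal entries of $U$, overwritten by these prescriptions. Let $\Phi(U)$ be the expected $\cH$-density vector of the random graph with edge probabilities $w(U)$. This map is continuous. Only $O(n)$ entries are overwritten, so $\norm{\Phi-\rho_\cH}\le A/n$ for an absolute constant $A$.

If $C$ is large, Lemma~\ref{lem:stable} gives $U$ such that $Y(w(U))$ has $\cH$-counts exactly $N$. By Lemma~\ref{lem:completion}, some integer point $y\in Y(w(U))+R_2\cB$ has the same $\cH$-counts. By Lemma~\ref{lem:edges}, some graph $G$ with the prescribed states has $y-Y(G)\in R\cB$. Lemma~\ref{lem:switch} now gives $G'$ with $Y(G')=y$, and $G'$ realizes $N$.

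For optimality, let $m=\lfloor n/2\rfloor$. By the Kruskal--Katona theorem, no graph has $\binom m2$ edges and $\binom m3+1$ triangles. The densities $(p,t)$ of this pair satisfy $p\to1/4$ and $p^{3/2}-t=\frac3{16n}+O(n^{-2})$. For $p\le1/2$, interpolating between a bipartite graphon and a clique, both of edge density $p$, attains every triangle density in $[0,p^{3/2}]$. So the pair is $(c/n)$-interior at order $n$ for some $c>0$ and all large $n$.
\end{proof}

\end{document}
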